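\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\NS}{\mathrm{NS}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Zeta functions of isospectral Shimura varieties]
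{On the zeta functions and the Picard numbers of isospectral Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact quotient of a product of upper half planes by a
torsion-free congruence subgroup of the norm one group of a quaternion algebra.
The archimedean analogue of Tate's conjecture predicts that the spectrum of $X$
determines its Hasse--Weil zeta function. We disprove this in every even
dimension. We construct arbitrarily large families of such varieties whose
lattices are representation equivalent and whose zeta functions differ over all
number fields. In dimension $2$, the Picard numbers can also be made to differ.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a totally real field of degree $n$. Let $B$ be a quaternion division
algebra over $F$ which splits at exactly $r\geq 1$ real places
$\tau_1,\dots,\tau_r$, and let $B^1$ be its group of elements of reduced norm $1$.
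Put $G=\SL_2(\R)^r$ and let $\HH$ be the upper half plane. A torsion-free
congruence subgroup $\Gamma\subseteq B^1$ is a cocompact lattice in $G$. The
connected Shimura variety
$$X_\Gamma=\Gamma\backslash\HH^r$$
is smooth and projective, and it has a model over a number field.

Two cocompact lattices $\Gamma,\Gamma'$ are called \emph{representation
equivalent} if $L^2(\Gamma\backslash G)$ and $L^2(\Gamma'\backslash G)$ are
isomorphic representations of $G$. In that case the Laplacians of $X_\Gamma$ and
$X_{\Gamma'}$ have the same spectrum on functions, and also on forms of every
type $(a,b)$.

We say that two varieties are \emph{zeta equivalent} if they have models over
number fields whose Hasse--Weil zeta functions have the same Euler factors at
almost all rational primes. The two fields are arbitrary and may be different.

Prasad and Rajan [14] proposed, for curves, that the spectrum should determine the
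arithmetic. Rajan [15, 16] extended this archimedean analogue of Tate's conjecture
to the varieties $X_\Gamma$. We state it in a weak form.

\begin{conjecture}
\label{conj}
If $X_\Gamma$ and $X_{\Gamma'}$ are isospectral, then they are zeta equivalent.
\end{conjecture}

We prove that this is false, even for representation equivalent lattices.

\begin{theorem}
\label{zeta}
Let $r\geq 2$ be an even integer and let $N\geq 2$. Then there exist $F$, $B$ and
representation equivalent torsion-free congruence subgroups
$\Gamma_1,\dots,\Gamma_N\subseteq B^1$ such that the varieties $X_{\Gamma_i}$
have dimension $r$, no two of them are isometric, and no two of them are zeta
equivalent.
\end{theorem}

\begin{theorem}
\label{picard}
If $r=2$, the surfaces in Theorem \ref{zeta} can be chosen to have pairwise
different Picard numbers.
\end{theorem}

Both theorems follow from an explicit formula. From now on we assume the
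following condition.

\medskip
\noindent
$(\mathbf{H})$: The integers $n$ and $r$ are even and $2\leq r\leq n-2$. The narrow
class number of $F$ is odd. The algebra $B$ splits at all finite places. A prime
$p>3$ with $p\equiv 3\bmod 4$ is inert in $F$.
\medskip

Put $q=p^n$ and let $\left(\frac{\cdot}{q}\right)$ be the quadratic character of
$\F_q$. Fix a maximal order $\OO\subseteq B$ and an isomorphism
$\OO/p\OO\cong \mathrm{M}_2(\F_q)$. For an additive subgroup $A\subseteq\F_q$, put
$$U_A=\left\{\begin{pmatrix}1&a\\0&1\end{pmatrix}\Big|\ a\in A\right\},\qquad
\Gamma_A=\{\gamma\in\OO\cap B^1\mid \gamma\bmod p\in U_A\},$$
$$X_A=\Gamma_A\backslash\HH^r,\qquad s(A)=\sum_{a\in A}\left(\frac{a}{q}\right).$$

Fix a prime $\ell$ and an elliptic curve over $\Qb$ with complex multiplication by
$\Q(\sqrt{-p})$. An open subgroup of $\Gal(\Qb/\Q)$ acts on its first cohomology
with coefficients in $\Qb_\ell$ by two characters $\psi$ and $\overline\psi$, and
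$\psi\overline\psi=\Qb_\ell(-1)$. Let $X$ be a smooth projective variety of
dimension $r$ over a number field. We write $\mu(X)$ for the multiplicity of
$\psi^r$ in the semisimplification of $H^r(X_{\Qb},\Qb_\ell)$, restricted to a
sufficiently small open subgroup. It depends only on $X_\C$. We write $\rho(X)$ for
the Picard number of $X_\C$.

\begin{theorem}
\label{main}
Assume $(\mathbf{H})$. Let $A,A'\subseteq\F_q$ be additive subgroups of the same order.

1. The lattices $\Gamma_A$ and $\Gamma_{A'}$ are torsion-free and representation
equivalent.

2. There is an odd integer $m$, independent of $A$ and $A'$, such that
$$\mu(X_A)-\mu(X_{A'})=\frac{m\sqrt q}{2\,\sharp A}\,\bigl(s(A)-s(A')\bigr).$$

3. Suppose that $r=2$ and that $\Gal(\Qb/\Q)$ is doubly transitive on the
embeddings of $F$. Then there is an odd integer $m'$, independent of $A$ and $A'$,
such that
$$\rho(X_A)-\rho(X_{A'})=\frac{m'\sqrt q}{\sharp A}\,\bigl(s(A)-s(A')\bigr).$$
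\end{theorem}

For example, let $F$ be generated by a root of $x^4-4x^2-x+1$, and take $r=2$ and
$p=11$ (see Lemma \ref{field}). Let $A=\F_{p^2}$, and let $A'$ be spanned over
$\F_p$ by $1$ and a non-square of $\F_{p^4}$. Then $X_A$ and $X_{A'}$ are
isospectral on forms of all types, and their Picard numbers differ by at least $20$.

\begin{remark}
The earlier results point in the opposite direction. Prasad and Rajan [14] showed
that isospectral curves obtained by Sunada's method [19] have isogenous Jacobians.
Rajan [15] generalized the examples of Vign\'eras [20] and verified the equality of
zeta functions for the pairs he constructed. Katz and McReynolds [9] proved that,
under mild conditions on the level, a manifold isospectral to a principal
congruence curve arises from it by changing the maximal order. We know of no
earlier counterexample among congruence quotients. Our method gives nothing for
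odd $r$, and in particular it does not decide the case of curves.
\end{remark}

\begin{remark}
Parts 2 and 3 are relatives of Hecke's theorem [7] that two conjugate
representations of $\SL_2(\F_p)$ can occur with different multiplicities in a space
of cusp forms. Saito [18] extended it to Hilbert modular forms, and Labesse and
Langlands [11] explained the phenomenon in general. Forms with a self-twist also
govern the study of Vign\'eras pairs by Bartel and Page [2]. Divisor classes coming
from forms with complex multiplication are known on Hilbert modular surfaces
[6, 12].
\end{remark}

The paper is organized as follows.

In Section 2, we derive Theorems \ref{zeta} and \ref{picard} from Theorem
\ref{main} by choosing $F$, $p$ and $A$.

In Section 3, we introduce a Shimura variety of level $p$ with two components, and
we recall its cohomology.

In Section 4, we count the unipotent elements of $U_A$. This expresses each
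difference in Theorem \ref{main} through the traces of two unipotent elements of
$\SL_2(\F_q)$.

In Section 5, we compare the spectra. The terms which could distinguish $\Gamma_A$
from $\Gamma_{A'}$ cancel under conjugation by units of $\OO$.

In Section 6, we determine the forms with complex multiplication which contribute
to the difference of the traces, and we show that their number is odd.

In Section 7, we prove Theorem \ref{main}. Each of these forms contributes the same
amount up to sign, so the total cannot vanish.

\section{Deduction of Theorems \ref{zeta} and \ref{picard}}

We begin with three lemmas which do not use Theorem \ref{main}. The first is a
classical argument of Iwasawa.

\begin{lemma}
\label{odd}
Let $M/M_0$ be a cyclic extension of number fields of $2$-power degree. Suppose that
exactly one finite prime ramifies, and that it is totally ramified. If the narrow
class number of $M_0$ is odd, then so is that of $M$.
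\end{lemma}

\begin{proof}
Suppose not. A $2$-group acting on a non-zero $\F_2$-vector space has a stable
hyperplane. Hence there is a quadratic extension $M'/M$ which is unramified at all
finite primes and Galois over $M_0$. The group $\Gal(M'/M_0)$ is a central extension
of a cyclic group, so it is abelian. The inertia group of the ramified prime has
index $2$. Its fixed field is a quadratic extension of $M_0$ unramified at all finite
primes, which is a contradiction.
\end{proof}

\begin{lemma}
\label{mu}
Let $X/k$ and $X'/k'$ be smooth projective geometrically connected varieties of
dimension $r$ over number fields. If their zeta functions have the same Euler
factors at almost all rational primes, then $\mu(X)=\mu(X')$.
\end{lemma}

\begin{proof}
By Poincar\'e duality, $\psi^r$ and $\overline\psi{}^r$ have the same multiplicity in
$H^r$. Conjugation by $g\in\Gal(\Qb/\Q)$ preserves the pair
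$\{\psi,\overline\psi\}$ on small open subgroups. Hence $\mu(X^g)=\mu(X)$.

Regard $X$ and $X'$ as schemes over $\Q$. By purity and the Chebotarev density
theorem, the cohomology groups of $X\times_\Q\Qb$ and $X'\times_\Q\Qb$ have the same
semisimplification in each degree. Degree $0$ gives $[k:\Q]=[k':\Q]$, and degree $r$
gives $[k:\Q]\mu(X)=[k':\Q]\mu(X')$.
\end{proof}

Since the narrow class number of $F$ is odd, the units of $F$ take all signatures,
and every totally positive unit is a square. Since $p$ is inert and
$p\equiv 3\bmod 4$, we have
\begin{equation}
\label{unit}
\left(\frac{e}{q}\right)=\left(\frac{N_{F/\Q}(e)}{p}\right)=N_{F/\Q}(e)
\qquad\text{for } e\in\OO_F^\times .
\end{equation}
Put $\Lambda=\OO\cap B^1$.

\begin{lemma}
\label{eps}
The map $\Lambda\to\SL_2(\F_q)$ is surjective. For each $1\leq i\leq r$, there is
$\epsilon_i\in\OO^\times$ whose reduced norm is negative at $\tau_i$ and positive
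at the other real places. The determinant of $\epsilon_i\bmod p$ is not a square.
\end{lemma}

\begin{proof}
The first assertion is strong approximation, and the second is Eichler's theorem on
norms of units ([21, Chapter 28]). The last follows from (\ref{unit}).
\end{proof}

In the rest of this section, we assume Theorem \ref{main}.

\begin{lemma}
\label{isom}
Suppose that $\sharp A=\sharp A'$ and $|s(A)|\neq|s(A')|$. Then $X_A$ and $X_{A'}$
are neither zeta equivalent nor isometric.
\end{lemma}

\begin{proof}
The first assertion follows from Theorem \ref{main} and Lemma \ref{mu}.

An isometry $X_{A'}\to X_A$ lifts to an element $g$ of the isometry group
$\PGL_2(\R)^r\rtimes S_r$ of $\HH^r$. For a suitable product $\epsilon$ of the
$\epsilon_i$, the map $\epsilon g$ is holomorphic. The group
$\epsilon\Gamma_A\epsilon^{-1}$ is $\Lambda$-conjugate to $\Gamma_{cA}$, where
$c=\nrd\epsilon\bmod p$. So $X_{A'}\cong X_{cA}$ as complex varieties. Part 2 of
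Theorem \ref{main} then gives $s(A')=s(cA)=\pm s(A)$, a contradiction.
\end{proof}

As $n$ is even, the elements of $\F_p$ are squares in $\F_q$. Thus for
$x\in\F_q\setminus\F_p$ we have
\begin{equation}
\label{plane}
s(\F_p+\F_px)=(p-1)\Bigl(1+\sum_{t\in\F_p}\Bigl(\frac{t-x}{q}\Bigr)\Bigr).
\end{equation}

\begin{proposition}
Theorem \ref{main} implies Theorem \ref{zeta}.
\end{proposition}

\begin{proof}
Take a prime $p\equiv 3\bmod 8$ with $p>2N$. Let $n>r$ be a large power of $2$, and
let $F$ be the real subfield of $\Q(\zeta_{4n})$. Its narrow class number is odd by
Lemma \ref{odd}. The prime $p$ is inert in $\Q(\sqrt2)$, hence in $F$. The algebra
$B$ exists because $n-r$ is even. So $(\mathbf{H})$ holds.

By Weil's bound for character sums, the number of $x\in\F_q\setminus\F_p$ for which
the $p$ signs in (\ref{plane}) take prescribed values is $q/2^p+O(p\sqrt q)$. This is
positive for large $n$. Hence there are subgroups $A_1,\dots,A_N$ of order $p^2$ with
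$s(A_j)=2j(p-1)$. We conclude by Lemma \ref{isom}.
\end{proof}

\begin{lemma}
\label{field}
Let $\alpha$ be a root of $f=x^4-4x^2-x+1$. Then $\Q(\alpha)$ is totally real with
narrow class number $1$, the Galois group of $f$ is $S_4$, and $11$ is inert in
$\Q(\alpha)$.
\end{lemma}

\begin{proof}
The values of $f$ at $-2,-1,0,1,2,3$ are $3,-1,1,-3,-1,43$. So there is one root in
each of the intervals $(-2,-1)$, $(-1,0)$, $(0,1)$, $(2,3)$. The elements $\alpha+1$,
$\alpha$, $\alpha-2$, $-1$ are units, and their signatures are independent.

The discriminant of $f$ is $1957=19\cdot103$. The polynomial $f$ is irreducible modulo
$2$, and it has exactly one root modulo $3$. Hence its Galois group is $S_4$. The
Minkowski bound is less than $5$, and the only prime ideal of norm less than $5$ is
$(\alpha-1)$. So the class number and the narrow class number are $1$.

Modulo $11$, the polynomial $f$ has no root, and $1957\equiv-1$ is not a square. So the
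Frobenius at $11$ is a $4$-cycle.
\end{proof}

\begin{proposition}
Theorem \ref{main} implies Theorem \ref{picard}.
\end{proposition}

\begin{proof}
Let $F$ be the field of Lemma \ref{field}. By the Chebotarev density theorem, there
are infinitely many inert primes $p\equiv3\bmod4$. Take a large one. Let
$a\equiv2\bmod4$ be an integer with $0<a<2\sqrt p$. By Theorem \ref{main} and Lemma
\ref{isom}, it is enough to find $A$ of order $p^2$ with $|s(A)|=(p-1)a$.

There is an elliptic curve $E/\F_p$ with $p+1-a$ rational points ([22]). This number
is $2$ modulo $4$, so the Frobenius acts as a transposition on the three points of
order $2$. Choose $P\in E(\F_p)\setminus2E(\F_p)$. The Frobenius acts on the four
solutions of $2Q=P$ by an odd permutation without fixed points, that is, by a
$4$-cycle. These solutions are the ramification points of the double cover of
$\mathbb{P}^1$ defined by the divisor $(P)+(O)$. So $E$ has an equation $y^2=c\,h(t)$
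with $h$ monic and irreducible of degree $4$. Counting points, we get
$$1+\sum_{t\in\F_p}\Bigl(\frac{h(t)}{p}\Bigr)=\pm a.$$
Let $x\in\F_q$ be a root of $h$. Then $h(t)$ is the norm of $t-x$, and (\ref{plane})
shows that $A=\F_p+\F_px$ has the required property.
\end{proof}

\section{Shimura varieties}

Put $L=F(\sqrt{-p})$, and let $\eta$ be the quadratic idele class character of $L/F$.It is ramified at $p$ and at all real places, and nowhere else. A hat denotes the
finite adelic completion. Let $K\subseteq\widehat\OO^\times$ be the kernel of
reduction modulo $p$, and put
$$S=B^\times\backslash\bigl((\C\setminus\R)^r\times\widehat B^\times\bigr)/\widehat F^\times K.$$
The group $\GL_2(\F_q)=\widehat\OO^\times/K$ acts on $S$. Define a locally constant
function on $S$ by
$$J(z,g)=\eta(\nrd g)\prod_{i=1}^r\sgn\mathrm{Im}(z_i).$$
It is well defined because $\eta$ is trivial on $F^\times$, and reduced norms are
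positive at the real places where $B$ ramifies.

\begin{lemma}
\label{comp}
The variety $S$ has two connected components, given by $J=1$ and $J=-1$. They are
exchanged by the elements of $\GL_2(\F_q)$ with non-square determinant. If $Z$ is the
component $J=1$, then $X_A=Z/U_A$.
\end{lemma}

\begin{proof}
By strong approximation, the set of components is the narrow ray class group of $F$
of modulus $p$, taken modulo squares. The narrow class number is odd and totally
positive units are squares. So this group is $\F_q^\times/\F_q^{\times2}$, and $\eta$
is its non-trivial character.

The component of $\HH^r\times\{1\}$ is the quotient of $\HH^r$ by the elements
$b\in B^\times\cap\widehat F^\times K$ with totally positive reduced norm. For such an
element, $\nrd b$ generates the square of an ideal. This ideal is principal, since the
class number is odd. After multiplying $b$ by an element of $F^\times$, we may thus
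assume that $b\in\OO^\times$, and then that $\nrd b=1$. As $b\bmod p$ is scalar, we get
$b\equiv\pm1\bmod p$. Hence $Z=X_{\{0\}}$. By Lemma \ref{eps}, the group $\SL_2(\F_q)$
acts on $Z$ by the deck transformations coming from $\Lambda$.
\end{proof}

Fix an isomorphism $\Qb_\ell\cong\C$. The variety $S$ has a canonical model. We choose
a number field $k$ over which its components, the action of $\GL_2(\F_q)$ and the Hecke
correspondences $T_v$ $(v\nmid p)$ are defined, and we enlarge $k$ whenever necessary.

Let $\Pi$ be the set of cuspidal automorphic representations $\pi$ of $\PGL_2(\A_F)$ of
parallel weight $2$ with $\pi_f^K\neq0$. Here we identify $\widehat B^\times$ with
$\GL_2(\widehat F)$. Let $R_\pi$ be the two-dimensional $\ell$-adic representation of
the absolute Galois group of $F$ attached to $\pi$, normalized to have determinant
$\Qb_\ell(-1)$. Let $R_\pi^\tau$ be its restriction to $\Gal(\Qb/k)$ along an embedding
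$\tau:F\to k$.

The next theorem combines Matsushima's formula and the Jacquet--Langlands
correspondence with the known computation of the zeta function of $S$.

\begin{theorem}
\label{coh}
([8; 17; 13, \S5]) There is a decomposition
$$H^r(S,\Qb_\ell)=H_0\oplus\bigoplus_{\pi\in\Pi}H_\pi,\qquad H_\pi=\pi_f^K\otimes V_\pi .$$
The space $H_0$ is spanned by the classes of the $G$-invariant forms on the two
components, which are products of Chern classes. The space $V_\pi$ is a Galois
representation of dimension $2^r$. For $k$ large enough, it has the same
semisimplification as $R_\pi^{\tau_1}\otimes\dots\otimes R_\pi^{\tau_r}$.
\end{theorem}

By strong multiplicity one, the projector onto each summand is a polynomial in the
$T_v$ with coefficients in $\Qb$. The function $J$ acts on cohomology by
multiplication. It commutes with $\Gal(\Qb/k)$, and it satisfies
\begin{equation}
\label{J}
J^2=1,\qquad JT_v=\eta(v)T_vJ,\qquad Jg=\left(\frac{\det g}{q}\right)gJ
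\quad(g\in\GL_2(\F_q)).
\end{equation}
In particular $J$ maps $H_\pi$ onto $H_{\pi\otimes\eta}$.

\section{Calculation of unipotent classes in $\SL_2(\F_q)$}

Fix a non-square $\nu\in\F_q$, and put
$$u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad u'=\begin{pmatrix}1&\nu\\0&1\end{pmatrix}.$$
We write $\Conj(g)$ for the conjugacy class of $g$ in $\SL_2(\F_q)$. The non-trivial
unipotent elements form the two classes $\Conj(u)$ and $\Conj(u')$, each with
$(q^2-1)/2$ elements. A matrix of non-square determinant exchanges the two classes.
Since $q\equiv1\bmod4$, each class is closed under inversion. Let $\kappa$ be the
function which is $1$ on $\Conj(u)$, $-1$ on $\Conj(u')$ and $0$ elsewhere.

For a representation $W$ of $\SL_2(\F_q)$ in characteristic $0$, put
$$\Delta(W)=\tr(u\,|\,W)-\tr(u'\,|\,W).$$

\begin{lemma}
\label{count}
Let $\phi_A(g)$ be the number of fixed points of $g$ on $\SL_2(\F_q)/U_A$. If
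$\sharp A=\sharp A'$, then
\begin{align*}
\phi_A-\phi_{A'}&=\frac{q}{\sharp A}\bigl(s(A)-s(A')\bigr)\,\kappa,\\
\dim W^{U_A}-\dim W^{U_{A'}}&=\frac{s(A)-s(A')}{2\,\sharp A}\,\Delta(W).
\end{align*}
\end{lemma}

\begin{proof}
We have
$$\sharp\bigl(U_A\cap\Conj(u)\bigr)=\frac{\sharp A-1+s(A)}{2},\qquad
\sharp\bigl(U_A\cap\Conj(u')\bigr)=\frac{\sharp A-1-s(A)}{2}.$$
The first formula follows from the standard identity
$$\phi_A(g)=[\SL_2(\F_q):U_A]\,\frac{\sharp\bigl(U_A\cap\Conj(g)\bigr)}{\sharp\Conj(g)}$$
(see for instance [1, Lemma 4.1]). The second follows by averaging the character of
$W$ over $U_A$.
\end{proof}

The representation of $\SL_2(\F_q)$ induced from the quadratic character of a Borel
subgroup is the sum of two irreducible representations $\omega_+$ and $\omega_-$. They
have dimension $(q+1)/2$, and
\begin{equation}
\label{table}
\tr(u\,|\,\omega_\pm)=\frac{1\pm\sqrt q}{2},\qquad
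\tr(u'\,|\,\omega_\pm)=\frac{1\mp\sqrt q}{2}
\end{equation}
([3, Chapter 5]). Note that $\sqrt q$ is an integer. Put
$$C=\frac{1}{(q-1)\sqrt q}\sum_{g\in\SL_2(\F_q)}\kappa(g)\,g\ \in\ \Q[\SL_2(\F_q)].$$

\begin{lemma}
\label{C}
We have $Cg=\left(\frac{\det g}{q}\right)gC$ for $g\in\GL_2(\F_q)$. The element $C$ acts
on $\omega_\pm$ by $\pm1$, and $\tr(Cu\,|\,\omega_+\oplus\omega_-)=\sqrt q$.
\end{lemma}

\begin{proof}
Conjugation by $g$ multiplies $\kappa$ by $\left(\frac{\det g}{q}\right)$. In particular
$C$ is central in $\Q[\SL_2(\F_q)]$. The other assertions follow from (\ref{table}).
\end{proof}

\section{Comparison of the spectra}

We regard $\kappa$ and $\phi_A$ as functions on $\Lambda$.

\begin{lemma}
\label{hyp}
The groups $\Gamma_A$ are torsion-free. If $\gamma\in\Lambda$ and $\kappa(\gamma)\neq0$,
then $\gamma$ is hyperbolic in at least one factor of $G$.
\end{lemma}

\begin{proof}
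The group $\Gamma_{\F_q}$ lies in a pro-$p$ group. If it had torsion, it would have an
element of order $p$, and $F$ would contain $\zeta_p+\zeta_p^{-1}$. This is impossible,
since $p>3$ is unramified in $F$.

If $\kappa(\gamma)\neq0$, then $\gamma$ is conjugate to a non-trivial element of
$\Gamma_{\F_q}$, so it has infinite order. It is semisimple and its eigenvalues are
algebraic integers. By Kronecker's theorem, its trace has absolute value greater than
$2$ at some real place. The algebra $B$ must split at this place.
\end{proof}

\begin{proposition}
\label{vanish}
For every $f\in C_c^\infty(G)$, we have
$$\int_{\Lambda\backslash G}\ \sum_{\gamma\in\Lambda}\kappa(\gamma)f(x^{-1}\gamma x)\,dx=0.$$
\end{proposition}

\begin{proof}
Let $\Lambda_i$ be the set of $\gamma\in\Lambda$ for which $i$ is the first index where
$\gamma$ is hyperbolic. Let $\Theta_i(f)$ be the above integral with the sum restricted
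to $\Lambda_i$. By Lemma \ref{hyp}, it is enough to prove that $\Theta_i=0$.

Let $c$ be the automorphism of $G$ given by conjugation by the element $\epsilon_i$ of
Lemma \ref{eps}. It preserves $\Lambda$, $\Lambda_i$ and the Haar measure, and
$\kappa\circ c=-\kappa$. Hence
$$\Theta_i(f\circ c)=-\Theta_i(f).$$

On the other hand, $c$ is the product of an inner automorphism and the involution $w$
which conjugates the $i$-th factor by $\mathrm{diag}(1,-1)$. Grouping the elements of
$\Lambda_i$ into $\Lambda$-conjugacy classes, we write $\Theta_i$ as a locally finite
linear combination of invariant measures on conjugacy classes of $G$. Each of these
classes contains an element whose $i$-th component is diagonal, so it is preserved by
$w$. Thus $w$ multiplies its invariant measure by a positive constant, and the constant
is $1$ because $w^2=1$. Therefore $\Theta_i(f\circ c)=\Theta_i(f)$, and $\Theta_i=0$.
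\end{proof}

\section{Count of forms with complex multiplication}

Let $\Pi_\eta$ be the set of $\pi\in\Pi$ with $\pi\cong\pi\otimes\eta$. By [11], a
cuspidal representation has this self-twist if and only if it is the automorphic
induction $\pi(\chi)$ of an idele class character $\chi$ of $L$. The character $\chi$
is determined up to conjugation by $\Gal(L/F)$. Let $\mathfrak{P}$ be the prime of $L$
above $p$. Its residue field is $\F_q$.

\begin{lemma}
\label{local}
The representation $\pi(\chi)$ belongs to $\Pi$ if and only if the following conditions
hold.
\begin{itemize}
\item[(a)] The restriction of $\chi$ to $\A_F^\times$ is $\eta$.
\item[(b)] We have $\chi_\infty(z)=\prod_{\varphi\in\Phi}\varphi(z)/|\varphi(z)|$ for a
CM type $\Phi$ of $L$.
\item[(c)] On $\widehat\OO_L^\times$, the character $\chi$ is the quadratic residue
character modulo $\mathfrak{P}$.
\end{itemize}
In this case $\pi(\chi)_f^K$ is an irreducible representation of $\GL_2(\F_q)$, and its
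restriction to $\SL_2(\F_q)$ is $\omega_+\oplus\omega_-$.
\end{lemma}

\begin{proof}
Condition (a) says that the central character is trivial. Condition (b) says that the
weight is $2$ at each real place, and it implies that $\pi(\chi)$ is cuspidal. At a
finite place $v\nmid p$, the representation is unramified if and only if $\chi$ is
unramified above $v$.

Suppose that $\pi(\chi)\in\Pi$. Its component at $p$ has depth zero, so its Langlands
parameter is tame. Hence $\chi_{\mathfrak{P}}$ is tame. Together with (a), this gives (c).

Conversely, assume (c). An element of $L_{\mathfrak{P}}$ of norm $1$ over $F_p$ reduces
to $\pm1$, which is a square in $\F_q$. So $\chi_{\mathfrak{P}}$ is the composite of the
norm with a tame character $\lambda$ of $F_p^\times$. The component of $\pi(\chi)$ at $p$
is then the principal series attached to $(\lambda,\lambda\eta_p)$. Its space of
$K$-fixed vectors is the principal series of $\GL_2(\F_q)$ attached to two characters
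whose ratio is the quadratic character. This proves the remaining assertions.
\end{proof}

Let $\Phi_0$ be the set of embeddings $L\to\C$ sending $\sqrt{-p}$ to $i\sqrt p$. Let
$\Pi_0\subseteq\Pi_\eta$ be the set of those $\pi(\chi)$ for which $\Phi$ is $\Phi_0$ or
its complement.

\begin{proposition}
\label{parity}
The number $\sharp\Pi_0$ is odd.
\end{proposition}

\begin{proof}
Conjugating $\chi$ replaces $\Phi$ by its complement. So $\sharp\Pi_0$ is the number of
characters $\chi$ satisfying (a), (b), (c) with $\Phi=\Phi_0$. We first show that one
exists.

Let $e$ be a unit of $L$. Then $e/\overline e$ is a root of unity congruent to $1$ modulo
$\mathfrak{P}$, so its order is a power of $p$. The ramification index of $p$ in $L$ is
$2<p-1$. Hence $e=\overline e$, and $\OO_L^\times=\OO_F^\times$.

By (\ref{unit}), the character of $L_\infty^\times\times\widehat\OO_L^\times$ prescribed by
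(b) and (c) is therefore trivial on $\OO_L^\times$. So it extends to an idele class
character $\chi_1$. The restriction of $\chi_1$ to $\A_F^\times$ is $\eta$ times a
character of the class group of $F$. This group has odd order, so the latter character
is a square $\xi^2$. Then $\chi_1\cdot(\xi^{-1}\circ N_{L/F})$ satisfies (a), (b) and (c).

The set of all such characters is a torsor under the group of those characters of the
class group of $L$ which are trivial on the ideals of $F$. The class number of $L$ is odd
by Lemma \ref{odd}, and the result follows.
\end{proof}

We enlarge $k$ so that any two characters considered below which agree on an open
subgroup agree on $\Gal(\Qb/k)$.

\begin{lemma}
\label{const}
Let $\pi\in\Pi_\eta$.

1. The multiplicity of $\psi^r$ as a constituent of $V_\pi$ is $1$ if $\pi\in\Pi_0$, and
$0$ otherwise.

2. Assume the hypothesis of part 3 of Theorem \ref{main}. If $\pi\in\Pi_0$, the
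constituents of $V_\pi$ are $\psi^2$, $\overline\psi{}^2$, $\Qb_\ell(-1)$,
$\Qb_\ell(-1)$. If $\pi\notin\Pi_0$, then $\Qb_\ell(-1)$ is not a constituent.
\end{lemma}

\begin{proof}
The representation $R_\pi$ is induced from the $\ell$-adic character of an algebraic Hecke
character of $L$ whose infinity type is the CM type $\Phi$. By Theorem \ref{coh}, the
constituents of $V_\pi$ are indexed by the $2^r$ choices of extensions
$\widetilde\tau_i:L\to\Qb$ of the $\tau_i$. The infinity type of such a constituent is the
function
$$g\longmapsto\sharp\{i\mid g\widetilde\tau_i\in\Phi\}\qquad(g\in\Gal(\Qb/\Q)).$$
The $\ell$-adic characters of two algebraic Hecke characters agree on an open subgroup if
and only if their infinity types are equal.

1. We label $\psi$ and $\overline\psi$ so that the infinity type of $\psi^r$ is $r$ on the
elements fixing $\sqrt{-p}$, and $0$ on the others. A constituent has this infinity type
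if and only if, for every $i$, the set $\Phi$ consists of the embeddings which agree with
$\widetilde\tau_i$ on $\sqrt{-p}$. This forces $\pi\in\Pi_0$, and then it holds for exactly
one choice of the $\widetilde\tau_i$.

2. If $\pi\in\Pi_0$, each $R_\pi^{\tau_i}$ has the constituents $\psi$ and
$\overline\psi$. This gives the first assertion.

For a real place $\tau$, let $\Phi(\tau)=\pm1$ be the sign of the imaginary part of the
image of $\sqrt{-p}$ under the extension of $\tau$ lying in $\Phi$. The infinity type of
$\Qb_\ell(-1)$ is the constant $1$. If a constituent has this type, then
$\Phi(g\tau_1)\Phi(g\tau_2)$ is constant on the elements $g$ fixing $\sqrt{-p}$. These
elements are still doubly transitive on the real places, because the Galois closure of
$F$ is totally real. So $\Phi(\tau)\Phi(\tau')$ is the same for all $\tau\neq\tau'$. Among
three places two have the same sign, so all the signs are equal. Thus $\pi\in\Pi_0$.
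\end{proof}

\section{Proof of the main theorem}

We treat the three parts of Theorem \ref{main} in turn. Let $\sharp A=\sharp A'$.

\begin{proposition}
\label{p1}
The lattices $\Gamma_A$ and $\Gamma_{A'}$ are representation equivalent.
\end{proposition}

\begin{proof}
For $f\in C_c^\infty(G)$, the trace of $f$ on $L^2(\Gamma_A\backslash G)$ is
$$\int_{\Lambda\backslash G}\ \sum_{\gamma\in\Lambda}\phi_A(\gamma)f(x^{-1}\gamma x)\,dx.$$
By Lemma \ref{count} and Proposition \ref{vanish}, it does not change when $A$ is replaced
by $A'$. These traces determine the representation ([4]).
\end{proof}

Let $\pi\in\Pi_\eta$. By (\ref{J}) and Lemmas \ref{C} and \ref{local}, the operator $JC$ on
$H_\pi$ is an involution which commutes with $\GL_2(\F_q)$ and with $\Gal(\Qb/k)$. By
Schur's lemma, it has the form $1\otimes J_\pi$, where $J_\pi$ is a Galois equivariant
involution of $V_\pi$. Thus
\begin{equation}
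\label{tensor}
Ju=Cu\otimes J_\pi\qquad\text{on } H_\pi=\pi_f^K\otimes V_\pi .
\end{equation}

\begin{proposition}
\label{p2}
Part 2 of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Semisimplify $H^r(S,\Qb_\ell)$ as a representation of
$\Gal(\Qb/k)\times\langle J\rangle\times\SL_2(\F_q)$. Let $W_S$ be the part on which the
Galois group acts by $\psi^r$. Let $W\subseteq W_S$ be the part where $J=1$, that is, the
part coming from $Z$. By Lemma \ref{comp}, we have
$$\mu(X_A)=\dim W^{U_A},\qquad \Delta(W)=\tr(Ju\,|\,W_S).$$
For the second equality, note that an element of non-square determinant exchanges the two
components of $S$ and also the classes of $u$ and $u'$.

We compute the trace by Theorem \ref{coh}. The Galois group acts on $H_0$ by
$\Qb_\ell(-r/2)$, so $H_0$ does not contribute. If $\pi\notin\Pi_\eta$, then
$H_\pi\oplus H_{\pi\otimes\eta}$ is the tensor product of $H_\pi$ with the regular
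representation of $\langle J\rangle$, so it contributes $0$. By Lemma \ref{const}, the
elements of $\Pi_\eta\setminus\Pi_0$ do not contribute either.

If $\pi\in\Pi_0$, the $\psi^r$-part of $V_\pi$ is a line, and $J_\pi$ acts on it by a sign.
By (\ref{tensor}) and Lemma \ref{C}, the contribution of $\pi$ is $\pm\sqrt q$. Hence
$\Delta(W)=m\sqrt q$ with $m\equiv\sharp\Pi_0\bmod2$. The result follows from Proposition
\ref{parity} and Lemma \ref{count}.
\end{proof}

Now assume the hypothesis of part 3. Let $V_\pi^\pm$ be the eigenspaces of $J_\pi$, and put
$H_\pi^\pm=\pi_f^K\otimes V_\pi^\pm$. Let $\mathcal{N}\subseteq H^2(S,\Qb_\ell)$ be the span
of the divisor classes.

\begin{lemma}
\label{NS}
If $\pi\in\Pi_0$, then $\dim V_\pi^+=\dim V_\pi^-=2$, and $\mathcal{N}\cap H_\pi$ is equal
to $H_\pi^+$ or to $H_\pi^-$.
\end{lemma}

\begin{proof}
The map $(z_1,z_2,g)\mapsto(\overline z_1,z_2,g)$ is a diffeomorphism of $S$. On singular
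cohomology it commutes with the $T_v$ and with $C$, and it anticommutes with $J$. So it
exchanges $H_\pi^+$ and $H_\pi^-$. This proves the assertion on dimensions.

The operators $T_v$, $J$ and $C$ are self-adjoint for the cup product. For $T_v$ this holds
because the centre acts trivially, and for $C$ because $\kappa(g^{-1})=\kappa(g)$. As $J$
and $C$ commute, the cup product is non-degenerate on each of $H_\pi^+$ and $H_\pi^-$.
Therefore $\psi^2$ and $\overline\psi{}^2$ occur in the same eigenspace of $J_\pi$. By Lemma
\ref{const}, all constituents of the other eigenspace $V_\pi^\delta$ are $\Qb_\ell(-1)$. In
particular $\mathcal{N}\cap H_\pi\subseteq H_\pi^\delta$.

It remains to show that $H_\pi^\delta$ is spanned by divisor classes. Let $\mathcal{A}$ be
the $\Q$-algebra of endomorphisms of $H^2(S,\Q)$ generated by the $T_v$, $J$ and $C$. Its
elements come from algebraic correspondences defined over $k$. The projector onto
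$H_\pi^\delta$ is
$$e=e_\pi\,\frac{1+\delta JC}{2}\ \in\ \mathcal{A}\otimes\Qb,$$
where $e_\pi$ is the projector onto $H_\pi$. For almost all primes $\mathfrak{q}$ of $k$, the
geometric Frobenius satisfies
\begin{equation}
\label{frob}
\tr(e\,\mathrm{Frob}_{\mathfrak{q}}\,|\,H^2)=N\mathfrak{q}\cdot\tr(e\,|\,H^2).
\end{equation}
By [10, Theorem 2], the number $\tr(T\,\mathrm{Frob}_{\mathfrak{q}}\,|\,H^2)$ is rational for
every $T\in\mathcal{A}$. So (\ref{frob}) also holds for each Galois conjugate of $e$. Distinct
conjugates of $e$ are orthogonal, because distinct conjugates of $e_\pi$ are. Their sum is
an idempotent $e_0\in\mathcal{A}$ which satisfies (\ref{frob}).

By the Chebotarev density theorem, every constituent of $e_0H^2(S,\Q_\ell)$ is
$\Q_\ell(-1)$. The Hodge--Tate decomposition ([5]) is compatible with the action of
$\mathcal{A}$. It follows that $e_0$ annihilates $H^0(S,\Omega^2)$ and $H^2(S,\OO_S)$. Thus
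the rational Hodge structure $e_0H^2(S,\Q)$ has type $(1,1)$, and it is spanned by divisor
classes by the theorem of Lefschetz. Its extension of scalars contains $H_\pi^\delta$.
\end{proof}

\begin{proposition}
\label{p3}
Part 3 of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Put $W=\NS(Z)\otimes\Qb_\ell$. As before, we have
$$\rho(X_A)=\dim W^{U_A},\qquad\Delta(W)=\tr(Ju\,|\,\mathcal{N}).$$
The space $\mathcal{N}$ is stable under the $T_v$, so it is the sum of $H_0$ and the spaces
$\mathcal{N}\cap H_\pi$. The element $u$ acts trivially on $H_0$, and the two components of
$S$ give parts of $H_0$ of the same dimension. So $H_0$ contributes $0$ to the trace. If
$\pi\notin\Pi_\eta$, then $Ju$ exchanges the summands of $\pi$ and $\pi\otimes\eta$, and they
contribute $0$. If $\pi\in\Pi_\eta\setminus\Pi_0$, then $\mathcal{N}\cap H_\pi=0$ by Lemma
\ref{const}.

By (\ref{tensor}) and Lemmas \ref{C} and \ref{NS}, each $\pi\in\Pi_0$ contributes
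$\pm2\sqrt q$. Hence $\Delta(W)=2m'\sqrt q$, where $m'$ is odd by Proposition \ref{parity}.
Lemma \ref{count} gives the formula.
\end{proof}

Theorem \ref{main} now follows from Lemma \ref{hyp} and Propositions \ref{p1}, \ref{p2} and
\ref{p3}.

\end{document}
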